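\documentclass[reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Maximal entanglement in a warped extra dimension,\\ and entanglement from massive gravitons alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two masses on a Randall--Sundrum brane can be entangled by the massless graviton and by a continuum of massive gravitons. The concurrence has so far been computed for particular states, in which the two contributions add. In this paper we find its exact maximum over all separable initial states, ancillas, local operations and classical communication. The masses are confined to balls of diameter $\Delta x$ whose centres are a distance $d\geq\frac{1+\sqrt5}{2}\Delta x$ apart. The result holds for every interaction time, every $\rm AdS_5$ radius and every positive Kaluza--Klein spectrum. For $10^{-14}$\,kg, $\Delta x=20\,\mu$m, $d=40\,\mu$m, an $\rm AdS_5$ radius of $52\,\mu$m and one second, the maximum exceeds $0.98$, against the earlier value $0.335$. It is below $0.51$ if only the massless graviton is quantum. We then give trajectories on which the Newtonian entangling phase vanishes at all times while all massive modes add constructively. For a superposition of spherical shells, the massless graviton drops out to all orders in the velocities, and the Schmidt spectrum counts the distinct graviton masses.
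\end{abstract}

\maketitle

\section{Introduction}

Local operations and classical communication (LOCC) cannot entangle two systems. This is the basis of the quantum gravity induced entanglement of masses (QGEM) protocol~\cite{Bose,Marletto}, in which two masses in spatial superposition interact only through gravity. The masses would be tens of microns apart, where Newton's law is poorly tested~\cite{Lee}, so the protocol is also sensitive to extra dimensions.

Elahi and Mazumdar~\cite{EM} studied this possibility in the single-brane model of Randall and Sundrum (RS-2)~\cite{RS}. Using the short-distance form of the potential, they computed the concurrence of two oscillators and of two parallel spatial superpositions. In the latter case the massive Kaluza--Klein (KK) gravitons raised it from $0.166$ to $0.335$. Feng, Gu and Shu~\cite{Feng} evaluated a witness for collinear superpositions with the long-distance potential. Zhong, Sui and Yang~\cite{Zhong} used the full spectral integral to compare several KK spectra in the parallel arrangement. Each of these works fixes the state in advance, and in each the massless graviton would entangle the masses by itself.

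For Newton's potential, Panwar and Chaturvedi~\cite{PC} have recently optimized over all strategies. They found the asymptotic entangling capacity of two masses confined to balls, and showed that two positions per mass attain it. That result is specific to the inverse-distance law.

In this paper we ask how much entanglement the full graviton spectrum can produce, and whether the massive modes can be made to produce all of it. We will obtain three results.

First, we will find the largest concurrence that any protocol can reach in a time $\tau$, Eq.~\eqref{main}. It holds for every positive KK spectrum, in the same range of separations as the Newtonian result of~\cite{PC}, and it also gives the capacity. The key observation is that each massive graviton contributes an increasing, convex function of $1/r$.

Second, we will show that whenever the Newtonian entangling phase of two two-branch superpositions cancels, all massive gravitons contribute with the same sign. We will give trajectories that keep this cancellation throughout the interferometer. Entanglement on them would test the quantum nature of the massive gravitons even if the massless one is already known to be quantum.

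Third, for a superposition of spherical shells we will remove the massless graviton to all orders in the velocities. We will then read off the number of graviton masses from the Schmidt spectrum.

Null configurations have a long history in classical tests of gravity~\cite{Spero}. Orientations without Newtonian entanglement appear in~\cite{Tilly}, and the magic-angle zero of the tidal coupling is used for calibration in~\cite{Miki}. Ref.~\cite{Barker} cancels electromagnetic entangling phases in order to expose a Yukawa force. Our second and third results build on these ideas.

We review the model in Sec.~II and the potential in Sec.~III. Sections IV and V describe the matter system and bound the concurrence. The three results are derived in Secs.~VI, VII and VIII. We set $c=1$, use the mostly positive signature, and measure graviton masses $m$ in inverse length. Gravity is linearized throughout.

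\section{Brief Review of the Randall Sundrum Model}

The RS-2 background is
\begin{equation}
ds^2=e^{-2k|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 ,
\end{equation}
where $k^{-1}$ is the $\rm AdS_5$ radius and matter lives at $y=0$. Matter couples through $\mathcal L_{\rm int}=\frac12h_{\mu\nu}T^{\mu\nu}$. Up to a gauge transformation, a conserved source produces the brane perturbation~\cite{GT,GKR,CR}
\begin{align}
h_{\mu\nu}[T]={}&16\pi G\,D_0*\left(T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T\right)\nonumber\\
&+12\pi G\!\int\! d\varrho(m)\,D_m*\left(T_{\mu\nu}-\tfrac13\eta_{\mu\nu}T\right).
\label{h}
\end{align}
Here $D_m$ is the retarded Green function of $-\Box+m^2$, and
\begin{equation}
\frac{d\varrho}{dm}=\frac{8}{3\pi^2m\,[J_1^2(m/k)+Y_1^2(m/k)]}.
\label{rho}
\end{equation}

We will need this density at all masses. In the asymptotic series for $J_1^2+Y_1^2$, the remainder after the first term has the sign of the second term and does not exceed it~\cite{Watson}. Thus, for every $x>0$,
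\begin{equation}
1\leq\frac{\pi x}{2}\left[J_1^2(x)+Y_1^2(x)\right]\leq1+\frac{3}{8x^2},
\end{equation}
and therefore
\begin{equation}
\frac{4}{3\pi k}\,\frac{m^2}{m^2+3k^2/8}\leq\frac{d\varrho}{dm}\leq\frac{4}{3\pi k}.
\label{rhobound}
\end{equation}

Only the formulas that contain $k$ will use Eq.~\eqref{rho}. Elsewhere $\varrho$ may be any positive measure on $m>0$ with $\int e^{-mr}d\varrho<\infty$ for $r>0$. This covers discrete towers and gapped continua as well.

\section{Effective potential}

For slowly moving masses, Eq.~\eqref{h} gives $V=-GM_AM_B\,v(r)$, where
\begin{equation}
v(r)=\frac1r+\int d\varrho(m)\,\frac{e^{-mr}}{r}.
\label{v}
\end{equation}
Let us regard $v$ as a function of $u=1/r$:
\begin{equation}
F(u)=u+\int d\varrho(m)\,u\,e^{-m/u}.
\end{equation}
The massless graviton is the linear part of $F$. Every term is increasing, and
\begin{equation}
F''(u)=\frac{1}{u^3}\int d\varrho(m)\,m^2e^{-m/u}
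\label{convex}
\end{equation}
is strictly positive unless $\varrho=0$. Setting $F(u)=u$ for $u\leq0$ keeps $F$ increasing and convex on the whole real line.

For RS-2 we insert Eq.~\eqref{rhobound} and use $m^4/(m^2+3k^2/8)\geq m^2-3k^2/8$. This gives
\begin{equation}
\frac{8}{3\pi k}\left(1-\frac{3k^2}{16u^2}\right)\leq F''(u)\leq\frac{8}{3\pi k}.
\label{Fbound}
\end{equation}

We will treat the masses as points. A homogeneous sphere of radius $R$ leaves the Newtonian term unchanged and multiplies $d\varrho$ by $3(mR\cosh mR-\sinh mR)/(mR)^3\geq1$. The results for general $\varrho$ and our lower bounds on the phases therefore also hold for spheres that do not touch.

\section{Setup for the matter system}

Let $A$ and $B$ be confined to two disjoint regions, with Hamiltonian
\begin{equation}
\hat H=\hat H_A(t)+\hat H_B(t)+V(|\hat{\bm x}_A-\hat{\bm x}_B|).
\end{equation}
The local terms are arbitrary. They contain the kinetic energies, the traps and any ancillas.

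By a \emph{protocol} we mean the following. The initial state is separable. It evolves under $\hat H$ for a total time of at most $\tau$, interrupted by any finite number of LOCC steps. Each side finally outputs one qubit, without postselection. Our bounds extend by continuity to limits of such protocols, and hence to continuous measurement and feedback.

The usual QGEM protocol holds each mass in an equal superposition of two narrow wave packets, labelled by a spin. Let $r_{ij}$ be the distance between branch $i$ of $A$ and branch $j$ of $B$. Up to local phases, the final spin state is $e^{i\phi\,\sigma_z\otimes\sigma_z/2}\ket{+}\ket{+}$, with
\begin{equation}
\phi=\frac{L}{2}\left[v(r_{00})+v(r_{11})-v(r_{01})-v(r_{10})\right].
\label{phi}
\end{equation}
We have introduced the length
\begin{equation}
L=GM_AM_B\tau/\hbar .
\end{equation}
If the branches move slowly, Eq.~\eqref{phi} is replaced by its time average.

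\section{Entanglement witness}

We quantify the output by the concurrence $\C$~\cite{Wootters}. On pure states $\C=\sqrt{2(1-{\rm Tr}\rho_A^2)}$, and on mixed states it is the convex roof of this expression. The two-branch state above has $\C=|\sin\phi|$.

To bound all other protocols, we combine the geometric speed limit~\cite{AA,Rudnicki} with Vidal's concavity argument~\cite{Vidal}. Suppose that on the allowed regions
\begin{equation}
V=V_A(\bm x_A)+V_B(\bm x_B)+W,\qquad |W|\leq\hbar J .
\label{split}
\end{equation}
For a pure state of the two laboratories, define
\begin{equation}
\alpha=\min\left\{\frac\pi4,\ \arcsin\sqrt{1-\lambda_{\max}}\right\},
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue of either reduced state.

The second entry is the Fubini--Study distance from the set of product states, so local unitaries do not change it. In the interaction picture of the local terms, the state moves with speed at most $\|W\|/\hbar$. Hence $\alpha$ grows by at most $J\,dt$ in a time $dt$.

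Next, $1-\lambda_{\max}$ is a concave function of the reduced state, and $\min\{\pi/4,\arcsin\sqrt E\}$ is concave and nondecreasing in $E$. So $\alpha$ is concave in the reduced state. Refine any local operation into a measurement with pure outcomes. It leaves the average reduced state of the other side unchanged, and therefore cannot increase the average of $\alpha$.

A separable state is a mixture of states with $\alpha=0$, so at the end $\langle\alpha\rangle\leq\min\{J\tau,\pi/4\}$. Discarding the ancillas is one more local measurement, and a pure two-qubit state has $\C=\sin2\alpha$. Convexity of $\C$ and concavity of the sine now give
\begin{equation}
\C\leq\langle\sin2\alpha\rangle\leq\sin\min\{2J\tau,\pi/2\}
\label{speed}
\end{equation}
for every protocol.

\section{Computing the maximal concurrence}

Let the two regions be balls of diameter $\Delta x$, centred at $0$ and $d\,\bm e_z$, with
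\begin{equation}
d\geq\frac{1+\sqrt5}{2}\,\Delta x .
\label{golden}
\end{equation}
Define
\begin{equation}
\Lambda=v(d-\Delta x)-2v(d)+v(d+\Delta x).
\end{equation}
We will establish Eq.~\eqref{split} with $\hbar J=GM_AM_B\Lambda/4$.

\subsection{Reduction to four distances}

We use the Hilbert-space construction of Ref.~\cite{PC}, with the graviton mass as an additional label. With $\kappa=\sqrt{q^2+m^2}$, the Weyl representation reads
\begin{equation}
\frac{e^{-mr}}{r}=\int\frac{d^2q}{2\pi\kappa}\,e^{i\bm q\cdot\bm r_\perp-\kappa|r_z|}.
\end{equation}
To a point $\bm x$ of the first ball we assign the vector
\begin{equation}
\xi_{\bm x}(m,\bm q)=e^{-\kappa(d/2-x_z)}\left(\cos\bm q\cdot\bm x_\perp,\ \sin\bm q\cdot\bm x_\perp\right)
\end{equation}
in the real $L^2$ space of the positive measure $[\delta(m)dm+d\varrho]\,d^2q/2\pi\kappa$. If $\bm y^*$ is the mirror image of $\bm y$ in the plane $z=d/2$, then
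\begin{equation}
v(|\bm x-\bm y|)=\langle\xi_{\bm x},\xi_{\bm y^*}\rangle .
\end{equation}

Let $\xi_\pm$ belong to the poles $\pm\frac12\Delta x\,\bm e_z$, and put $\bar\xi=(\xi_++\xi_-)/2$. Then $\|\xi_+-\xi_-\|^2=\Lambda$, and
\begin{equation}
W=-GM_AM_B\,\langle\xi_{\bm x}-\bar\xi,\ \xi_{\bm y^*}-\bar\xi\rangle
\label{W}
\end{equation}
differs from $V$ only by local terms. By the Cauchy--Schwarz inequality, it suffices to show that $\|\xi_{\bm x}-\bar\xi\|^2\leq\Lambda/4$ throughout the ball.

The difference of the two sides is $\langle\xi_{\bm x}-\xi_+,\xi_{\bm x}-\xi_-\rangle$. We must therefore prove
\begin{equation}
v(s)+v(d)\leq v(R_+)+v(R_-),
\label{four}
\end{equation}
where $s=d-2x_z$ and $R_\pm=|\bm x-(d\mp\frac12\Delta x)\bm e_z|$.

In the next two subsections we take $\Delta x=2$ by a choice of units. Then $d\geq1+\sqrt5$ and $d-2\leq s\leq d+2$. Since $|\bm x|\leq1$,
\begin{equation}
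R_\pm^2\leq S_\pm^2\equiv(d\mp1)s\mp d+2 .
\label{S}
\end{equation}

\subsection{Contribution from the massless graviton}

For $v=1/r$ the required bound is due to~\cite{PC}. We include a short proof. Let
\begin{equation}
P(s)=\frac1{S_+}+\frac1{S_-}-\frac1s-\frac1d .
\end{equation}
The pair $(S_+,S_-)$ equals $(d-2,d)$ at $s=d-2$ and $(d,d+2)$ at $s=d+2$. So $P$ vanishes at both ends. Its derivative satisfies
\begin{equation}
s^2P'(s)=1-\frac{(d-1)s^2}{2S_+^3}-\frac{(d+1)s^2}{2S_-^3}.
\end{equation}
Each subtracted term is a positive multiple of a function $Q=s^2(s+s_0)^{-3/2}$ with constant $s_0$, for which
\begin{equation}
(s\partial_s)^2Q=\left[\frac14+\frac{15\,s_0^2}{4(s+s_0)^2}\right]Q>0 .
\end{equation}
Thus $s^2P'$ is concave in $\ln s$, and the set on which $P'\geq0$ is an interval. This interval contains the left end point, because
\begin{equation}
P'(d-2)=\frac{(d-1)(d^2-2d-4)}{d^3(d-2)^3}\geq0 .
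\end{equation}
So $P$ first increases and then decreases, which implies $P\geq0$. With Eq.~\eqref{S} we obtain
\begin{equation}
\frac1s+\frac1d\leq\frac1{R_+}+\frac1{R_-}.
\label{newton}
\end{equation}

\subsection{Contribution from the massive gravitons}

We now pass from Eq.~\eqref{newton} to the whole spectrum. Since $s\geq d-2>1$ and $s\leq d+2$,
\begin{align}
s^2-S_+^2&=(s-1)(s-d+2)\geq0,\nonumber\\
d^2-S_+^2&=(d-1)(d+2-s)\geq0 .
\end{align}
Hence $1/R_+\geq\max\{1/s,1/d\}$.

Put $u'=1/s+1/d-1/R_+$. The pair $(1/R_+,u')$ has the same sum as $(1/s,1/d)$ and is at least as widely spread. Also, $u'\leq1/R_-$ by Eq.~\eqref{newton}. We can therefore apply the standard weak majorization argument~\cite{MO}, using first that $F$ is convex and then that it is increasing:
\begin{align}
F(1/s)+F(1/d)&\leq F(1/R_+)+F(u')\nonumber\\
&\leq F(1/R_+)+F(1/R_-).
\end{align}
This is Eq.~\eqref{four}, for every positive $\varrho$.

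\subsection{The maximum}

Equation~\eqref{speed} now holds with $2J\tau=L\Lambda/2$. Conversely, let us place the two branches of each mass at the poles of its ball. Equation~\eqref{phi} gives $|\phi|=L\Lambda/2$, and we recombine the branches early if the phase reaches $\pi/2$. In the limit of narrow packets this protocol saturates the bound. Under the condition~\eqref{golden}, the supremum over all protocols is therefore
\begin{equation}
\boxed{
\begin{gathered}
\C_{\max}=\sin\min\{\phi_{\max},\pi/2\},\\
\phi_{\max}=\frac L2\left[v(d-\Delta x)-2v(d)+v(d+\Delta x)\right].
\end{gathered}}
\label{main}
\end{equation}
We have made no expansion in $kd$, in $\Delta x/d$ or in the phase. Squeezing, additional branches, ancillas and feedback cannot improve on it.

The capacity follows too. For an interaction $\sum_\nu A_\nu\otimes B_\nu$, or an integral of this form, with $\sum A_\nu^2\leq Q_A^2$ and $\sum B_\nu^2\leq Q_B^2$, the asymptotic rate of Bell pairs is at most $\beta Q_AQ_B/\hbar$, where $\beta\approx1.9123$~\cite{PC}. Equation~\eqref{W} has this form with $Q_AQ_B=\hbar J$. The polar branches realize the coupling $\hbar J\sigma_z\otimes\sigma_z$, whose capacity is $\beta J$~\cite{Childs}. Hence the capacity is exactly $\beta GM_AM_B\Lambda/4\hbar$ for every KK spectrum. The case $\varrho=0$ is the result of~\cite{PC}.

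For RS-2 we can bracket $\phi_{\max}$ in closed form. Let $\phi_N$ and $\phi_5$ be its values for $v=1/r$ and $v=4/(3\pi kr^2)$:
\begin{equation}
\phi_N=\frac{L\,\Delta x^2}{d(d^2-\Delta x^2)},\quad
\phi_5=\frac{4L}{3\pi k}\frac{\Delta x^2(3d^2-\Delta x^2)}{d^2(d^2-\Delta x^2)^2}.
\end{equation}
The phase $\phi_5$ is that of the constant density $4/(3\pi k)$. By Eq.~\eqref{rhobound}, the true density falls short of this by a nonnegative function whose integral is at most $1/\sqrt6$. Moreover, $0\leq\partial_r^2(e^{-mr}/r)\leq2/r^3$. It follows that
\begin{equation}
\phi_5+\left(1-\tfrac1{\sqrt6}\right)\phi_N\leq\phi_{\max}\leq\phi_5+\phi_N .
\label{bracket}
\end{equation}

Let us take the parameters of Ref.~\cite{EM}:
\begin{equation}
\begin{gathered}
M_A=M_B=10^{-14}\,{\rm kg},\qquad k^{-1}=52\,\mu{\rm m},\\
\Delta x=20\,\mu{\rm m},\qquad d=40\,\mu{\rm m}.
\end{gathered}
\label{bench}
\end{equation}
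For $\tau=1$\,s we have $L\approx63.3\,\mu$m, $\phi_N\approx0.527$ and $\phi_5\approx1.067$. Equation~\eqref{bracket} gives $\phi_{\max}>1.378$, so that
\begin{equation}
\C_{\max}>0.98 .
\end{equation}
The parallel arrangement, for which Ref.~\cite{EM} reports $0.335$, fits in the same two balls. The gain has a practical price, since the closest branches are now $20\,\mu$m apart instead of $40\,\mu$m.

Now consider a hybrid theory, in which the massless graviton is quantum but the massive modes act only through LOCC. Their action is then part of a protocol with $\varrho=0$. As long as the masses stay in their balls, any such theory obeys
\begin{equation}
\C\leq\sin\min\{\phi_N,\pi/2\},
\label{hybrid}
\end{equation}
which is below $0.51$ in our example. A larger gravitational concurrence would exclude all these theories, whatever the separable initial state.

\section{Spatial superpositions entangled by massive gravitons alone}

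Testing Eq.~\eqref{hybrid} requires calibrated values of the masses and of the concurrence. We will now reduce the hybrid bound to zero, so that any entanglement witness suffices.

\subsection{Cancelling the Newtonian phase}

Let each mass be held on two branches, and write $u_{ij}=1/r_{ij}$. Suppose that
\begin{equation}
u_{00}+u_{11}=u_{01}+u_{10}\equiv2\bar u .
\label{null}
\end{equation}
On these branches the Newtonian energy is a sum of two local terms. By Eq.~\eqref{speed}, Newtonian gravity and every hybrid theory then give $\C=0$.

Write $\{u_{00},u_{11}\}=\{\bar u\pm w\}$ and $\{u_{01},u_{10}\}=\{\bar u\pm w'\}$, with $w,w'\geq0$. Equation~\eqref{phi} becomes
\begin{align}
\phi&=\frac L2\int_{w'}^{w}dp\int_{\bar u-p}^{\bar u+p}du\,F''(u)\nonumber\\
&=\frac L2\,(w^2-w'^2)\,F''(u_*)
\label{sign}
\end{align}
for some $u_*$ between the smallest and the largest $u_{ij}$. By Eq.~\eqref{convex}, every massive graviton contributes with the sign of $w-w'$. The massive modes therefore cannot cancel one another. For $\varrho\neq0$ the phase vanishes only if $w=w'$, in which case it vanishes for every central potential.

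\subsection{Trajectories and concurrence}

We also need Eq.~\eqref{null} to hold during splitting and recombination. Keep the centres fixed at distance $d$. Split both masses symmetrically by the same vector, of length $\Delta x$ and at an angle $\theta$ to the line of centres. Then $r_{00}=r_{11}=d$, and the other two distances obey
\begin{equation}
r_\pm^2=d^2+\Delta x^2\pm2d\,\Delta x\cos\theta .
\end{equation}
For $0\leq\eta\leq3/5$ we choose
\begin{equation}
\frac{\Delta x}{d}=\frac{\eta\sqrt{3-\eta^2}}{1-\eta^2},\qquad
\cos\theta=\frac{1}{(1-\eta^2)\sqrt{3-\eta^2}} .
\label{path}
\end{equation}
Substitution gives $1/r_\pm=(1\mp\eta)/d$, so Eq.~\eqref{null} holds exactly. Any slow schedule $\eta(t)$ that starts and ends at zero is thus a closed interferometer with no Newtonian entangling term at any instant. As $\eta\to0$, the direction tends to the magic angle $\cos^2\theta=1/3$ of Ref.~\cite{Miki}.

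At fixed $\eta$ we have $w=0$ and $w'=\eta/d$. Inserting Eq.~\eqref{Fbound} into the first line of Eq.~\eqref{sign}, we find $\C=|\sin\phi|$ with
\begin{equation}
\frac{\eta^2}{d^2}+\frac{3k^2}{16}\ln(1-\eta^2)\leq\frac{3\pi k}{4L}\,|\phi|\leq\frac{\eta^2}{d^2}.
\label{nullbound}
\end{equation}
For $kd\ll1$ the phase is proportional to the $\rm AdS_5$ radius, with a relative error of order $(kd)^2$. Splitting and recombination add phase of the same sign.

For the parameters~\eqref{bench}, Eq.~\eqref{path} gives $\eta^2=(7-2\sqrt{11})/5\approx0.0734$ and $\theta\approx50.9^\circ$. The closest branches are $31.5\,\mu$m apart, and
\begin{equation}
0.056\ {\rm s}^{-1}<|\phi|/\tau<0.065\ {\rm s}^{-1}.
\end{equation}
The massive gravitons alone thus give $\C>0.1$ after two seconds and, without noise, a maximally entangled state in under half a minute.

A small common error $\delta\theta$ in the angle restores a Newtonian phase of magnitude $L\Delta x\,\eta(3+\eta^2)\sin\theta\,|\delta\theta|/d^2$. One milliradian corresponds to about one percent of the signal.

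We can also include independent dephasing, as in~\cite{Schut}. Let it multiply the coherence of each spin by $e^{-\gamma\tau}$. In the $\sigma_x$ basis, the only coherence is then between $\ket{++}$ and $\ket{--}$, with modulus $e^{-\gamma\tau}|\sin\phi|/2$. The other two states each have population $(1-e^{-2\gamma\tau})/4$. Wootters' formula gives
\begin{equation}
\C=e^{-\gamma\tau}\max\{0,\ |\sin\phi|-\sinh\gamma\tau\}.
\end{equation}
In our example, entanglement survives at $\tau=1$\,s for $\gamma\leq0.05\,{\rm s}^{-1}$.

\section{Radial superpositions and the graviton spectrum}

The cancellation above is non-relativistic and requires prescribed branches. Spherical symmetry removes both restrictions. Birkhoff's theorem hides radial motion from the massless graviton, whereas it is known to fail on the brane~\cite{GM}.

\subsection{Non-static case}

As in~\cite{Christodoulou,Matsui}, we describe the branches by conserved stress tensors $T^A_i$ and $T^B_j$, which include the apparatus. Assume that $\delta T_i=T^A_i-T^A_0$ is smooth and spherically symmetric, and vanishes outside $r<R$ and outside a finite time interval. Assume also that $T^B_j$ vanishes for $r\leq R$. The velocities, the stresses and the shape of $B$ are arbitrary.

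Let $\epsilon$ and $p_r$ be the energy density and the radial pressure of $\delta T_i$. We define
\begin{gather}
\chi_{\mu\nu}dx^\mu dx^\nu=-2\Phi\,dt^2+\frac{2G\mathcal M}{r}\,dr^2,\nonumber\\
\mathcal M=4\pi\!\int_0^r\!\epsilon\,r'^2dr',\quad
\partial_r\Phi=\frac{G(\mathcal M+4\pi r^3p_r)}{r^2},
\end{gather}
with $\Phi=0$ at $r=R$. The total energy of $\delta T_i$ is conserved and initially zero, so $\mathcal M=0$ for $r\geq R$. Hence $\chi$ has compact support in spacetime, inside $r\leq R$.

Let $\mathcal E$ be the linearized Einstein operator. The tensor $\mathcal E[\chi]-8\pi G\,\delta T_i$ is conserved and spherically symmetric, and its $tt$ and $rr$ components vanish by construction. Energy conservation and compact support then force its $tr$ component to vanish. Radial momentum conservation does the same for the angular components. Thus
\begin{equation}
8\pi G\,\delta T_i=\mathcal E[\chi].
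\label{E}
\end{equation}

The massless and massive modes are independent fields, so the evolution in each branch factorizes as $U_0\otimes U_{\rm KK}$. Field commutators are $c$-numbers, which gives the exact composition law
\begin{equation}
U_0[T+\delta T]=U_0[T]\,U_0[\delta T]\;e^{\frac{i}{2\hbar}\int\delta T\cdot h^{(0)}[T]},
\end{equation}
where $h^{(0)}$ is the first term of Eq.~\eqref{h}.

We take $T=T^A_0+T^B_j$ and $\delta T=\delta T_i$, insert Eq.~\eqref{E} and integrate by parts. The free massless field obeys $\mathcal E[\hat h^{(0)}]=0$. Therefore $\int\delta T_i\cdot\hat h^{(0)}=0$, and $U_0[\delta T_i]$ is a pure phase. Since $\mathcal E[h^{(0)}[T]]=8\pi GT$, we also have
\begin{equation}
\int\delta T_i\cdot h^{(0)}[T]=\int\chi\cdot T=\int\chi\cdot T_0^A ,
\end{equation}
which does not depend on $j$. We conclude that
\begin{equation}
U_0[T^A_i+T^B_j]=e^{i\vartheta_i}\,U_0[T^A_0+T^B_j].
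\label{birkhoff}
\end{equation}

The massless graviton therefore neither entangles $A$ with $B$ nor decoheres $A$. Equation~\eqref{birkhoff} includes retardation and radiation, and holds to all orders in the velocities. In linearized gravity, all the entanglement comes from $U_{\rm KK}$.

\subsection{Maximal concurrence}

We evaluate the massive contribution for slow motion and negligible stresses. Let $A$ be a thin shell of radius $a\in[a_-,a_+]$. Let $B$ be a point mass at distance $b\in[b_-,b_+]$ from its centre, with $b_->a_+$. Averaging Eq.~\eqref{v} over the shell gives
\begin{gather}
V=-GM_AM_B\left[\frac1b+\int d\varrho(m)\,f_m(a)\,g_m(b)\right],\nonumber\\
f_m(a)=\frac{\sinh ma}{ma},\qquad g_m(b)=\frac{e^{-mb}}{b}.
\label{shell}
\end{gather}
The Newtonian term acts on $B$ alone, so every hybrid theory gives $\C=0$ in every protocol.

Each $f_m$ increases and each $g_m$ decreases. Put $\Delta f_m=f_m(a_+)-f_m(a_-)$ and $\Delta g_m=g_m(b_-)-g_m(b_+)$. Subtracting from each function the midpoint of its range changes only local terms. This gives Eq.~\eqref{split} with $\hbar J=\frac14GM_AM_B\int d\varrho\,\Delta f_m\Delta g_m$. Two branches at the ends of each interval saturate Eq.~\eqref{speed}, and so
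\begin{equation}
\C_{\max}=\sin\min\left\{\frac L2\int d\varrho\,\Delta f_m\,\Delta g_m,\ \frac\pi2\right\}.
\end{equation}
This is positive if and only if massive modes are present.

\subsection{Counting the gravitons}

Each graviton mass adds exactly one product operator to Eq.~\eqref{shell}. To detect this structure, we use $n$ radii $a_1<\dots<a_n$ and $n$ distances $b_1<\dots<b_n$, with $b_1>a_n$. We give them nonzero normalized amplitudes $A_i$ and $B_j$. Up to local phases, the state at time $\tau$ has the coefficient matrix
\begin{equation}
\Psi_{ij}=A_iB_j\,e^{iLK_{ij}},\quad K_{ij}=\int d\varrho\,f_m(a_i)\,g_m(b_j).
\end{equation}

Choose orthonormal bases that begin with the vectors $A$ and $B$. Let $X$ be the block of the matrix $A_iK_{ij}B_j$ orthogonal to both. The corner entry of $\Psi$ is $1+O(L)$, and the rest of its first row and column is $O(L)$. Multiplying by matrices $1+O(L)$ removes these off-diagonal entries and leaves the lower block $iLX+O(L^2)$.

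The $n-1$ small Schmidt coefficients are therefore $L\sigma_l+O(L^2)$, where the $\sigma_l$ are the singular values of $X$. Let $n_{\rm lin}={\rm rank}\,X$ be the number that grow linearly with time. Since no amplitude vanishes, this is the rank of $K$ between vectors whose components sum to zero. Equivalently, it is the rank of the $(n-1)\times(n-1)$ matrix
\begin{equation}
\widetilde K_{ij}=\int d\varrho(m)\,\delta_if_m\,\delta_jg_m ,
\end{equation}
where $\delta_if=f(a_{i+1})-f(a_i)$ and $\delta_jg=g(b_{j+1})-g(b_j)$.

Let $N\leq\infty$ be the number of points in the support of $\varrho$. The rank is clearly at most $\min\{N,n-1\}$. For $p\leq\min\{N,n-1\}$, the continuous Cauchy--Binet formula~\cite{Karlin} writes the leading $p\times p$ minor as
\begin{equation}
\int_{m_1<\dots<m_p}\det[\delta_if_{m_l}]\,\det[\delta_jg_{m_l}]\prod_{l=1}^pd\varrho(m_l).
\label{minor}
\end{equation}
We claim that neither determinant vanishes. Otherwise a nontrivial combination $\sum c_lf_{m_l}$ or $\sum c_lg_{m_l}$ would take the same value at $p+1$ points. Its derivative would then have $p$ positive zeros. These derivatives are, respectively,
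\begin{gather}
\sum_{\nu\geq1}\frac{2\nu\,a^{2\nu-1}}{(2\nu+1)!}\sum_lc_l\,m_l^{2\nu},\nonumber\\
-\int_0^\infty dx\,x\,e^{-xb}\sum_{l:\,m_l<x}c_l .
\end{gather}
The first inner sum consists of $p$ exponentials in $\nu$, and the second is a step function with at most $p$ nonzero pieces. Each changes sign at most $p-1$ times. By Descartes' rule for power series and Laplace integrals~\cite{PS}, the number of positive zeros cannot exceed the number of sign changes. This proves the claim.

The integrand of Eq.~\eqref{minor} thus has one sign on the connected domain $0<m_1<\dots<m_p$. This domain has positive measure because $p\leq N$, so the minor is nonzero. We finally obtain
\begin{equation}
n_{\rm lin}=\min\{N,\ n-1\}.
\label{count}
\end{equation}

Four-dimensional general relativity gives $n_{\rm lin}=0$, a single massive graviton gives $1$, and RS-2 gives $n-1$ for every $n$. Three branches already distinguish one Yukawa force from a KK tower, with no knowledge of the couplings or the ranges. Collinear point masses do not allow this count, because the Newtonian Cauchy matrix $1/(b_j-a_i)$ already has full rank.

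\section{Summary}

We have found the largest concurrence that massless and massive gravitons can generate between two confined masses, Eq.~\eqref{main}. The same collinear superposition is optimal for every positive KK spectrum, so it can be chosen without knowing the extra-dimensional model. Our proof requires the separation~\eqref{golden}, and the optimum for closer regions remains open.

We have also separated the two kinds of graviton. On the trajectories~\eqref{path}, masses and splittings of the size considered in~\cite{EM} reach $\C>0.1$ in two seconds through massive gravitons alone. For spherical sources the separation is exact in linearized relativity, and the Schmidt spectrum counts the graviton masses through Eq.~\eqref{count}.

These conclusions assume ideal control and the removal of electromagnetic interactions, and we have taken ``classical'' to mean LOCC. The static signal does not identify the spin of the mediator, since a scalar Yukawa force enters in the same way. The count~\eqref{count} does not distinguish an infinite tower from a continuum. The radial superposition is at present a thought experiment, whereas the protocols of Secs.~VI and VII need only two-branch interferometers of the kind already proposed for QGEM.

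\end{document}
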